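\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
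\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Lyapunov spectra on graph limits]
{Lyapunov spectra of noisy coupled maps on graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graph limits describe coupled dynamics on large networks over finite time horizons.
We show that, in the presence of noise, they also describe the Lyapunov spectrum, for
which time tends to infinity first. On every expanding sequence of networks, sparse or
dense, finite-time Lyapunov spectra converge uniformly in the number of vertices. The
limits of long time and large size therefore commute, at any coupling strength and with no
mixing assumption. For weak coupling on an arbitrary network, we prove a uniform estimate
in which the only correction is a change of the measure on the vertices. Directed paths
show that this correction is needed. As a consequence, for noisy weakly coupled maps on an
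action convergent sequence of regular graphs, the Lyapunov spectrum converges if the limit
is strongly ergodic, if the graphs are vertex-transitive, or if the degrees diverge. This
answers, for these systems, Ruelle's question on the large volume limit, and covers random
regular graphs as well as lattices. The main tool is a dimension-free estimate for long
matrix products, derived from Gurvits's inequality for stable polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Action convergence, due to Backhausz and Szegedy~\cite{BS}, is a limit theory for graphs
of any density. Sclosa and Tanzi~\cite{ST} recently extended it to the coupled maps
\begin{equation}\label{eq:network}
 (T_nu)(i)=F\Bigl(u(i),\sum_{j=1}^nW_n(i,j)\,G\bigl(u(i),u(j)\bigr)\Bigr),
 \qquad i\in[n]:=\{1,\ldots,n\}.
\end{equation}
They showed that the limit of the matrices~$W_n$ determines the statistics of trajectories
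up to any fixed time. Their estimates for all times require a contracting macroscopic
Lyapunov function. It is natural to ask whether the limit also determines how chaotic a
large network is. This is measured by the Lyapunov
exponents~$\lambda_1\geq\cdots\geq\lambda_n$, which are defined by letting time tend to
infinity for fixed~$n$.

The question whether the \emph{Lyapunov spectrum}~$L_n:=\frac1n\sum_k\delta_{\lambda_k}$
converges as~$n\to\infty$ goes back to Ruelle~\cite{Ruelle}. Convergence is known as
extensivity of chaos. It has been observed numerically on lattices~\cite{LPR}, on sparse
random graphs~\cite{LOPT} and in random neural networks~\cite{EWA}. The usual explanation
is that a large system splits into nearly independent pieces, and this is false in the last
two cases. Sinai~\cite{Sinai} took the limits in the opposite order, size before time. This
leads to a spectrum of the infinite system; see~\cite{BHL} for a related multiplicative
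ergodic theorem. The difficulty is to exchange the two limits. For some products of
independent full random matrices the limit of~$L_n$ is known~\cite{Newman,IN}. The recent
derivations of the spectrum of random neural networks~\cite{Clark,WD} assume an exchange of
limits of a similar kind.

In this paper we prove the exchange for noisy coupled maps on general networks. We consider
\begin{equation}\label{eq:noisy}
 u(t+1)=T_n\bigl(w(t)\bigr),\qquad w(i,t):=\eta(i,t)\,u(i,t)+\xi(i,t),
\end{equation}
where the variables~$\eta(i,t)$ and~$\xi(i,t)$ are independent and the noise may be
arbitrarily small. On expanding networks the limits commute at every coupling strength
(Theorem~\ref{thm:A}). For weak coupling we identify the only obstruction on an arbitrary
network (Theorem~\ref{thm:B}). We then deduce convergence of the Lyapunov spectrum along
action convergent sequences of graphs (Theorem~\ref{thm:C}). Noise is essential to the
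proofs. The deterministic problem remains open, and Section~\ref{subsec:deterministic}
contains what we can prove about it.

\subsection{Main idea}
The sum~$\lambda_1+\cdots+\lambda_k$ is the growth rate of the $k\times k$ minors of a long
product of Jacobians. Cut the product into blocks of length~$t$. By the Cauchy--Binet
formula, a minor is a sum over sequences~$S_0,S_1,\ldots$ of $k$-element sets of vertices.
We think of such a sequence as the motion of~$k$ particles on the network. Noise prevents
cancellations in the sum, so only the best sequence matters.

The finite-time spectrum corresponds to choosing the best initial and final sets for each
block separately. The true spectrum requires each block to start where the previous one
ends. We show that this requirement can be replaced by a linear one, conservation of the
mean number of particles at each vertex. The cost is~$O(n)$ per cut, while a block
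contributes a quantity of order~$nt$. The Lagrange multipliers of the linear constraint
are weights on the vertices. On an expanding network, particles can be moved anywhere in
bounded time, and the weights play no role. On a directed path, particles pile up at one
end, and the weights are needed.

This approach has three useful features.

\emph{(1) No decomposition in space.} We cut only in time. The network need not be
amenable or sparse, and its couplings need not be random.

\emph{(2) No knowledge of the stationary state.} On expanding networks we use only a bound
on a conditional entropy, which the noise provides. Phase transitions and collective
oscillations are allowed.

\emph{(3) No spectral gaps.} The avalanche principle of Goldstein and Schlag~\cite{GS} also
recovers a long product from short ones, but it requires large gaps between singular
values. Here the typical gap between exponents is at most of order~$1/n$.

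\subsection{Main results}\label{subsec:results}
A probability measure on~$\R$ or~$\C$ is \emph{regular} if it has bounded support and, for
some~$C,\alpha>0$, every ball of radius~$r$ has mass at most~$Cr^\alpha$. We treat two
classes of systems~\eqref{eq:noisy}. In both, the functions and the laws of~$\eta$
and~$\xi$ do not depend on~$n$, $i$ or~$t$, and~$p$ denotes the density of~$\xi$.

\begin{enumerate}[(I)]
\item \emph{Additive noise.} Here~$\eta=1$ and~$T_nu=W_n(f\circ u)$, where~$f\in C^1(\R)$
and~$f,f'$ are bounded. Either~$p$ is Gaussian or~$\log p$ is Lipschitz. The law
of~$f'(\xi)$ is regular, and~$\sup_n\norm{W_n}_{2\to2}<\infty$.
\item \emph{Affine noise.} Here~$T_n$ is given by~\eqref{eq:network},
where~$F,G\in C^1(\R^2)$ and~$\partial_2F,\partial_2G$ do not vanish. Both~$\eta$
and~$\xi$ have bounded densities with bounded support. The matrices~$W_n$ have zero diagonal
and uniformly bounded absolute row and column sums. We consider solutions
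with~$u(t)\in[-1,1]^n$.
\end{enumerate}
For example, class~(I) contains every nonconstant periodic analytic~$f$, and~$f=\tanh$ with
Gaussian noise.

For each~$n$ we fix an ergodic stationary version of the Markov chain~\eqref{eq:noisy},
indexed by~$t\in\Z$. In class~(I) it is unique by Doeblin's theorem. The Jacobian of one
step is~$A_t:=DT_n(w(t))\diag\eta(t)$, and we write~$A[a,b):=A_{b-1}\cdots A_a$.
Let~$\sigma_1\geq\cdots\geq\sigma_n$ denote singular values, and set
\[
 \lambda_k^{(t)}:=\frac1t\,\E\log\sigma_k\bigl(A[0,t)\bigr),\qquad
 \Lambda_k^{(t)}:=\sum_{i\leq k}\lambda_i^{(t)},\qquad
 L_{n,t}:=\frac1n\sum_{k=1}^n\delta_{\lambda_k^{(t)}}.
\]
By Kingman's theorem, the Lyapunov exponents
satisfy~$\lambda_k=\lim_t\lambda^{(t)}_k\in[-\infty,\infty)$ and
\begin{equation}\label{eq:kingman}
 \Lambda_k:=\lambda_1+\cdots+\lambda_k=\lim_{t\to\infty}\Lambda_k^{(t)}
 =\inf_t\Lambda_k^{(t)}.
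\end{equation}
For two spectra~$L,L'$, let~$d(L,L')$ be the Wasserstein distance between their images
under~$\lambda\mapsto e^\lambda$. On measures with a common upper bound, $d$ metrizes weak
convergence.

\begin{definition}\label{def:expanding}
A sequence~$(W_n)$ is \emph{expanding} if for every~$\ve>0$ there is~$\delta>0$ such that,
for all large~$n$,
\[
 \sum_{i\in R,\,j\in S}\abs{W_n(i,j)}^2\geq\delta n
 \qquad\text{whenever }\abs R,\abs S\geq\ve n\text{ and }\abs R+\abs S\geq n .
\]
\end{definition}

This includes diffusive coupling on expanders of bounded degree, and dense couplings with
entries of size~$n^{-1/2}$; see Section~\ref{sec:examples}.

\begin{maintheorem}[Expanding networks]\label{thm:A}
For a system of class~\textup{(I)} or~\textup{(II)} with~$(W_n)$ expanding,
\[
 \lim_{t\to\infty}\ \sup_n\ d(L_n,L_{n,t})=0 .
\]
\end{maintheorem}

In particular, if~$L_{n,t}$ converges as~$n\to\infty$ for every~$t$, which is always true
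along a subsequence, then~$L_n$ converges and
\begin{equation}\label{eq:commute}
 \lim_{n\to\infty}L_n=\lim_{n\to\infty}\lim_{t\to\infty}L_{n,t}
 =\lim_{t\to\infty}\lim_{n\to\infty}L_{n,t}.
\end{equation}

The second result makes no assumption on the geometry of the network. A system of class~(I)
is \emph{weakly coupled} if~$\abs f\leq1$, the function~$\log p$ is $\beta$-Lipschitz,
$\sum_j\abs{W_n(i,j)}\leq1$ for all~$i$, and
\begin{equation}\label{eq:dobrushin}
 \max_j\sum_{i=1}^n\bigl(1-e^{-2\beta\abs{W_n(i,j)}}\bigr)\leq\theta<1 .
\end{equation}
This is a condition of Dobrushin type. It does not restrict the size of~$f'$, and for
any~$\beta$ it holds when the off-diagonal column sums of~$\abs{W_n}$ are small. For a
probability measure~$\mu$ on~$[n]$ with full support, let~$\Lambda_k^{(t)}(\mu)$ be defined
as~$\Lambda_k^{(t)}$, with singular values computed in~$L^2(\mu)$.

\begin{maintheorem}[Arbitrary networks]\label{thm:B}
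For a weakly coupled system and all~$k\leq n$ and~$t\geq2$,
\[
 \Lambda_k\ \leq\ \inf_\mu\Lambda_k^{(t)}(\mu)\ \leq\ \Lambda_k+Cn\,\frac{\log t}{\sqrt t},
\]
where~$C$ depends only on~$f$, $p$ and~$\theta$.
\end{maintheorem}

The third result concerns graph limits. Let~$G_n$ be a simple $d_n$-regular graph on~$[n]$
with~$d_n\geq1$, carrying the uniform measure, and let~$P_n$ be the operator that averages
over neighbours. Recall from~\cite{BS,ST} that~$P_n$ is \emph{action convergent} to an
operator~$P$ on a probability space~$(\Omega,\mu)$ if, for every~$k$, the sets of joint
laws of~$(u_1,\ldots,u_k,P_nu_1,\ldots,P_nu_k)$ with~$\abs{u_i}\leq1$ converge in the
Hausdorff sense to the corresponding set for~$P$. Every sequence~$(P_n)$ has such a limit
along a subsequence. We call~$P$ \emph{strongly ergodic} if, for every~$\ve>0$, the
integrals~$\int_{\Omega\setminus E}P\one_E\dd\mu$ are bounded away from zero over all~$E$
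with~$\ve\leq\mu(E)\leq1-\ve$. We consider the diffusive coupling
\begin{equation}\label{eq:diffusive}
 W_n=(1-h)I+hP_n .
\end{equation}

\begin{maintheorem}[Convergence of the spectrum]\label{thm:C}
Let~$f$ and~$p$ be as in Theorem~\ref{thm:B}, and let~$W_n$ be given
by~\eqref{eq:diffusive} with~$0<h<1/2$ and~$2\beta h<e^{-2\beta}$. Suppose that~$P_n$ is
action convergent to~$P$ and that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $P$ is strongly ergodic;
\item the graphs~$G_n$ are vertex-transitive;
\item $d_n\to\infty$.
\end{enumerate}
Then~$L_n$ converges, \eqref{eq:commute} holds, and the limit depends on the graphs only
through~$P$. For bounded degrees it depends only on their local weak limit.
In case~\textup{(c)} it is a Dirac mass.
\end{maintheorem}

Whenever~$L_n$ converges, so does~$\frac1n\sum_k\max\{\lambda_k,0\}$, which is the entropy
per vertex when Pesin's formula applies.

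\subsubsection*{Overview of the proofs}
Theorems~\ref{thm:A} and~\ref{thm:B} rest on one ``cut and rescale'' lemma
(Lemma~\ref{lem:cut}). Inserting a positive diagonal matrix and its inverse at each cut does
not change a product, but it changes the upper bound given by submultiplicativity. The lemma
says that the best such bound is sharp up to~$O(n)$ per cut. Its algebraic part uses
Gurvits's inequality~\cite{Gurvits}, together with the pairing of complementary monomials of
Straszak and Vishnoi~\cite{SV} and of Anari and Oveis Gharan~\cite{AO}.

It then remains to control the diagonal matrices, which are random and vary from cut to cut.
For Theorem~\ref{thm:A} we put many cuts close together, and show that uneven weights lose
more there than they gain on the long blocks. For Theorem~\ref{thm:B} we replace the
logarithms of the minors by their expectations and use linear programming duality.
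Theorem~\ref{thm:C} follows from these two results and a finite-time argument.


\section{Coupled maps on large graphs: examples}\label{sec:examples}

We describe two families of expanding networks, one sparse and one dense, and then a
network on which the limits do not commute.

\subsection{Example I: sparse expanders}\label{subsec:expanders}
Let~$G_n$ be $d$-regular. Suppose that for every~$\ve>0$ there is~$c>0$ such that, for
large~$n$, at least~$cn$ edges leave every set~$S$ with~$\ve n/2\leq\abs S\leq(1-\ve/2)n$.
Then~\eqref{eq:diffusive} is expanding for every~$h\in(0,1)$. Indeed, let~$R,S$ be as in
Definition~\ref{def:expanding}, and put~$c':=\min\{\ve/2,c/(2d)\}$.
If~$\abs{R\cap S}\geq c'n$, the diagonal of~$W_n$ gives the bound. Otherwise~$R$ contains
all but~$c'n$ vertices outside~$S$, and~$\abs S\leq(1-\ve/2)n$, so at least~$cn/2$ edges
join~$S$ to~$R$.

For class~(II) one can take~$W_n=P_n$, provided its nontrivial eigenvalues have modulus at
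most some~$\kappa<1$. If~$R$ and~$S$ have densities~$x,y$ with~$x+y\geq1$, then
\[
 \tfrac1n\langle\one_R,P_n\one_S\rangle\geq xy-\kappa\sqrt{x(1-x)y(1-y)}\geq(1-\kappa)xy .
\]

Both conditions hold almost surely for a sequence of random $d$-regular graphs
with~$d\geq3$. Along subsequences these graphs have strongly ergodic action limits, and
their local weak limit is the $d$-regular tree. Theorem~\ref{thm:C} gives the following.

\begin{corollary}
Let~$f,p,h$ be as in Theorem~\ref{thm:C} and let~$d\geq3$. On random $d$-regular graphs,
$L_n$ converges almost surely to a deterministic limit. The limit is the same on every
sequence of $d$-regular expanders or Cayley graphs whose girth tends to infinity.
\end{corollary}

\subsection{Example II: neural networks and Paley matrices}
If~$\abs{W_n(i,j)}\geq c/\sqrt n$ for all~$i\neq j$, then~$(W_n)$ is expanding. The same is
true almost surely for independent Gaussian entries of variance~$g^2/n$, with or without
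symmetry, because for small~$c$ fewer than~$\ve^2n^2/2$ entries violate this bound. With
$f=\tanh$ these are random neural networks in discrete time, and Theorem~\ref{thm:A} applies
at every gain~$g>0$ and every positive level of Gaussian noise. It applies equally to
deterministic couplings. One example is the Paley matrix~$W_n(i,j)=g\,\chi(i-j)/\sqrt n$,
where~$n$ is prime and~$\chi$ is the Legendre symbol.

\subsection{Example III: directed cycles and paths}\label{subsec:path}
Let~$(W_nu)(i)=a\,u(i)+b\,u(i-1)$ with~$0<a<b$. We set~$u(0):=u(n)$ for the cycle
and~$u(0):=0$ for the path. For small~$a,b$ both are weakly coupled. They differ in one
entry, so they have the same action limit. Take~$f$ periodic, and let~$\xi$ be the sum of a
Laplace variable and an independent uniform variable on a period. Then the
multipliers~$f'(w(i,t))$ are independent and identically distributed.
Put~$m:=\E\log\abs{f'(\xi)}$.

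On the path the Jacobians are triangular, so~$L_n=\delta_{\log a+m}$. On the
cycle,~$\abs{\det W_n}=\abs{a^n-(-b)^n}$, so the means of~$L_n$ and of~$L_{n,t}$ tend
to~$\log b+m$. By Jensen's inequality, these measures stay at distance at
least~$(b-a)e^m-o(1)$ from~$\delta_{\log a+m}$. The products~$A[0,t)$ on the two networks
can be coupled so that their difference has rank at most~$t$. Hence their finite-time
spectra are within distance~$O(t/n)$.

Thus~\eqref{eq:commute} fails on the path, and the action limit alone does not always
determine the spectrum. In Theorem~\ref{thm:B}, the measure~$\mu(i)\propto\kappa^i$ on the
path has the effect of replacing~$b$ by~$b\sqrt\kappa$, and~$\kappa\to0$ gives the correct
answer. The mechanism is convective instability~\cite{DK}. Exponential weights are a
familiar tool for studying it on chains~\cite{LPT}, and Theorem~\ref{thm:B} says that
vertex weights account for the whole discrepancy on every network.


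\section{Proofs of Theorems A and B}\label{sec:proofs}

We first isolate the properties of the Jacobians that we use. We then prove the cut and
rescale lemma and deduce the two theorems. The letter~$C$ denotes constants that do not
depend on~$n$, $k$ or~$t$.

\subsection{Preliminaries}
For a complex $n\times n$ matrix~$B$, let
\[
 \Psi_k(B):=\sum_{i\leq k}\log\sigma_i(B)=\log\norm{\wedge^kB}.
\]
Let~$B(R,S)$ be the submatrix with rows~$R$ and columns~$S$. For~$\vp\in\R^n$ we
write~$e^\vp$ for the diagonal matrix with entries~$e^{\vp(i)}$. For a probability
measure~$L$ on~$[-\infty,0]$ with nonincreasing quantile function~$a$,
let~$I_L(x):=\int_0^xa$. Thus~$I_{L_n}(k/n)=\Lambda_k/n$.

\begin{lemma}[Elementary]\label{lem:elementary}
The following hold.
\begin{enumerate}[\upshape(a)]
\item We have~$\Psi_k(BB')\leq\Psi_k(B)+\Psi_k(B')$. The sequence~$k\mapsto\Psi_k(B)$ is
concave, and it is nonincreasing if~$\norm B\leq1$. If~$\Delta$ is the largest modulus of a
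$k\times k$ minor of~$B$, then~$\log\Delta\leq\Psi_k(B)\leq\log\Delta+n\log2$.
\item For~$\vp,\psi\in\R^n$ and~$R,S\subseteq[n]$,
\[
 \sigma_i(e^\psi Be^{-\vp})\geq e^{\min_R\psi-\max_S\vp}\,\sigma_i\bigl(B(R,S)\bigr),
 \qquad \sigma_i\bigl(B(R,S)\bigr)\geq\sigma_{i+\abs{R^c}+\abs{S^c}}(B).
\]
\item Let~$L_j,L'_j$ be probability measures on~$[-\infty,0]$. Suppose that for
all~$0<x<y<1$ and~$\ve>0$ we have, for large~$j$, both~$I_{L_j}(x)\geq I_{L'_j}(y)-\ve$
and~$I_{L'_j}(x)\geq I_{L_j}(y)-\ve$. Then~$d(L_j,L_j')\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are standard~\cite{Bhatia}. For~(c), by Helly's theorem we may assume that
the quantile functions converge almost everywhere to those of measures~$L,L'$. Let~$x_0$ be
the point beyond which the quantile function of~$L$ is~$-\infty$.
Then~$I_{L_j}(x)\to I_L(x)$ for~$x<x_0$ by bounded convergence, and for~$x>x_0$ by Fatou's
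lemma. Moreover~$I_L$ is continuous away from~$x_0$. The same holds for~$L'$. The
hypothesis now gives~$I_L=I_{L'}$ outside two points, so~$L=L'$.
\end{proof}

We write~$H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{definition}\label{def:cocycle}
A \emph{noisy cocycle} with constants~$K\geq1$ and~$\gamma>0$ is a sequence~$A_t=M_tD_t$,
where~$(M_t,D_t)_{t\in\Z}$ is a stationary sequence of pairs of complex $n\times n$ matrices
of norm at most~$1$ and~$D_t$ is diagonal. We require a probability measure~$\rho$ on the
closed unit disc such that
\begin{gather}
 \int\abs{a+bz}^{-\gamma}\dd\rho(z)\leq K\max\{\abs a,\abs b\}^{-\gamma}
 \qquad\text{for all }a,b\in\C,\label{eq:N1}\\
 \E\,H\bigl(\nu\,\big|\,\rho^{\otimes n}\bigr)\leq Kn,\label{eq:N2}
\end{gather}
where~$\nu$ is the conditional law of~$D_0$ given~$(M_t)_{t\in\Z}$ and~$(D_t)_{t\neq0}$.
\end{definition}

For a noisy cocycle, $\Lambda_k^{(t)}$ is defined as before and~$\Lambda_k$ is the limit
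in~\eqref{eq:kingman}. Every regular~$\rho$ satisfies~\eqref{eq:N1} with~$\gamma=\alpha/2$.
Indeed, let~$\max\{\abs a,\abs b\}=1$. If~$\abs b\leq1/2$, then~$\abs{a+bz}\geq1/2$.
Otherwise~$\abs{a+bz}\geq\abs{z+a/b}/2$, and~$\int\abs{z-c}^{-\alpha/2}\dd\rho$ is bounded
uniformly in~$c$.

\begin{lemma}\label{lem:classes}
After division by a constant, the Jacobians of a system of class~\textup{(I)}
or~\textup{(II)} form a noisy cocycle with constants independent of~$n$.
\end{lemma}

\begin{proof}
In class~(I), take~$M_t=W_n$ and~$D_t=\diag f'(w(t))$, and let~$\rho$ be the law
of~$f'(\xi)$, all suitably rescaled. The process~$w(t+1)=W_nf(w(t))+\xi(t+1)$ is a Markov
chain. Let~$g_1,g_2$ be its one-step and two-step transition densities with respect
to~$p^{\otimes n}$. Given~$(w(t))_{t\neq0}$, the density of~$w(0)$ is
\[
 g_1\bigl(w(-1),w(0)\bigr)\,g_1\bigl(w(0),w(1)\bigr)\big/g_2\bigl(w(-1),w(1)\bigr).
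\]
Its expected relative entropy is~$2\,\E\log g_1-\E\log g_2\leq2\,\E\log g_1$,
because~$\E\log g_2$ is itself an expected relative entropy. Our assumptions on~$p$
give~$H(p(\cdot-a)\,|\,p)\leq C(1+a^2)$. Hence
$\E\log g_1\leq C\bigl(n+\E\norm{W_nf(w(0))}_2^2\bigr)\leq Cn$. Applying~$f'$ and
conditioning on less can only decrease this quantity, so~\eqref{eq:N2} holds.

In class~(II), take~$M_t=DT_n(w(t))$ and~$D_t=\diag\eta(t)$, and let~$\rho$ be the law
of~$\eta$. The variables~$w(i,t)$ lie in a fixed bounded interval, so~$M_t$ has bounded row
and column sums. Given all~$w(t)$ and all~$\eta(t)$ with~$t\neq0$, the law of~$\eta(0)$
depends only on~$u(0)=T_n(w(-1))$ and~$w(0)$. Its expected relative entropy is the sum
over~$i$ of the mutual information of~$\eta(i,0)$ and~$w(i,0)$ given~$u(i,0)$. Each term is
the differential entropy of~$w(i,0)$ given~$u(i,0)$ minus that of~$\xi$. This is at
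most~$C$, since~$w(i,0)$ and~$p$ are bounded.
\end{proof}

The division shifts all exponents by the same constant, and we perform it from now on. All
exponents are then nonpositive.

\subsection{The cut and rescale lemma}
Given matrices~$B_1,\ldots,B_m$, define
\begin{equation}\label{eq:Gamma}
 \Phi_k(\vp):=\sum_{j=1}^m\Psi_k\bigl(e^{\vp_j}B_je^{-\vp_{j-1}}\bigr),\qquad
 \Gamma_k:=\inf_\vp\Phi_k(\vp),
\end{equation}
where~$\vp_1,\ldots,\vp_{m-1}$ range over~$\R^n$ and~$\vp_0=\vp_m=0$.

\begin{lemma}[Matching minors]\label{lem:minors}
There are sets~$S_0,\ldots,S_m\subseteq[n]$ of size~$k$ such that
\[
 \sum_{j=1}^m\log\abs{\det B_j(S_j,S_{j-1})}\geq\Gamma_k-nm\log2 .
\]
\end{lemma}

\begin{proof}
Call a polynomial \emph{stable} if it is identically zero or has no zero at which all
variables have positive imaginary part. Stability is preserved by products and by
identifying variables. By the theorems of Gauss--Lucas and Hurwitz, it is also preserved by
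differentiation and by giving a variable a real value.

We use the following case of Gurvits's inequality~\cite{Gurvits}. \emph{Let~$Q$ be stable,
with nonnegative coefficients and of degree at most~$2$ in each of~$x_1,\ldots,x_N$.
If~$Q(x)\geq c\,x_1\cdots x_N$ for all positive~$x$, then the coefficient
of~$x_1\cdots x_N$ in~$Q$ is at least~$2^{-N}c$.} To see this,
write~$Q=Q_0+Q_1x_N+Q_2x_N^2$. For positive values of the other variables this polynomial
has only real roots, so~$\inf_{x_N>0}Q/x_N=Q_1+2\sqrt{Q_0Q_2}\leq2Q_1$. The
polynomial~$Q_1$ is stable, and induction applies.

Write~$x^S:=\prod_{i\in S}x(i)$. By the Cauchy--Binet formula,
\[
 Q_B(x,y):=\det\bigl(\diag y+B^*(\diag x)B\bigr)
 =\sum_{\abs R=\abs S}\abs{\det B(R,S)}^2\,x^R\,y^{S^c}.
\]
This polynomial is stable, since a matrix with positive definite imaginary part is
invertible. Take vectors of variables~$x_1,\ldots,x_{m-1}$, and set~$x_0:=(1,\ldots,1)$
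and~$x_m:=(z,\ldots,z)$. Let~$Q$ be the coefficient of~$z^k$
in~$\prod_{j=1}^mQ_{B_j}(x_j,x_{j-1})$. It is stable, has nonnegative coefficients, and has
degree at most~$2$ in each of its~$n(m-1)$ variables. The coefficient of the product of all
these variables is
\begin{equation}\label{eq:chains}
 \sum_{\abs{S_0}=\cdots=\abs{S_m}=k}\ \prod_{j=1}^m\abs{\det B_j(S_j,S_{j-1})}^2 .
\end{equation}
Now put~$x_j(i)=e^{2\vp_j(i)}$ and keep only the terms with~$\abs R=\abs S=k$ in each
factor. This gives
\[
 Q\Big/\prod_{j=1}^{m-1}x_j^{[n]}\ \geq\
 \prod_{j=1}^m\ \sum_{\abs R=\abs S=k}
 \bigl|\det\,(e^{\vp_j}B_je^{-\vp_{j-1}})(R,S)\bigr|^2\ \geq\ e^{2\Gamma_k}.
\]
Hence~\eqref{eq:chains} is at least~$2^{-n(m-1)}e^{2\Gamma_k}$. It has at
most~$2^{n(m+1)}$ terms, and we take the largest.
\end{proof}

The next lemma is a standard fractional moment bound. A polynomial is \emph{multiaffine} if
it has degree at most~$1$ in each variable.

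\begin{lemma}[No cancellation]\label{lem:moment}
Let~$\rho$ satisfy~\eqref{eq:N1}. If~$Q$ is multiaffine in~$N$ variables and~$c$ is one of
its coefficients, then~$\int\abs Q^{-\gamma}\dd\rho^{\otimes N}\leq K^N\abs c^{-\gamma}$.
\end{lemma}

\begin{proof}
Write~$Q=Q_0+z_NQ_1$. The integral over~$z_N$ is at most~$K\abs{Q_i}^{-\gamma}$ for
both~$i=0$ and~$i=1$. Choose the polynomial that contains~$c$ and use induction.
\end{proof}

Given \emph{cuts}~$t_0<\cdots<t_m$, define the
\emph{blocks}~$B_j:=A[t_{j-1}+1,t_j)\,M_{t_{j-1}}$, so
that~$A[t_{j-1},t_j)=B_jD_{t_{j-1}}$. The matrices~$D_t$ are contractions and commute with
every~$e^\vp$. Therefore consecutive blocks can be merged:
\begin{equation}\label{eq:merge}
 \sum_{j=a+1}^b\Psi_k\bigl(e^{\vp_j}B_je^{-\vp_{j-1}}\bigr)
 \geq\Psi_k\bigl(e^{\vp_b}A[t_a,t_b)\,e^{-\vp_a}\bigr).
\end{equation}

\begin{lemma}[Cut and rescale]\label{lem:cut}
For a noisy cocycle and any deterministic cuts~$t_0<\cdots<t_m$,
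\[
 \E\,\Gamma_k-Cnm\ \leq\ \E\,\Psi_k\bigl(A[t_0,t_m)\bigr)\ \leq\ \E\,\Gamma_k ,
\]
where~$C=\log2+(K+\log K)/\gamma$.
\end{lemma}

\begin{proof}
The upper bound is~\eqref{eq:merge}. For the lower bound we may assume
that~$\E\,\Gamma_k>-\infty$. Condition on all~$M_t$, and on all~$D_t$ other
than~$D_{t_0},\ldots,D_{t_{m-1}}$. This fixes the blocks. Let~$\nu$ be the conditional law
of the remaining~$nm$ diagonal entries. By the chain rule, convexity of relative entropy
and~\eqref{eq:N2}, we have~$\E\,H(\nu\,|\,\rho^{\otimes nm})\leq Knm$.

Choose~$S_0,\ldots,S_m$ by Lemma~\ref{lem:minors}, and let~$Q$ be the minor
of~$A[t_0,t_m)$ with rows~$S_m$ and columns~$S_0$. By the Cauchy--Binet formula, $Q$ is a
multiaffine polynomial in the remaining entries, and different sequences of intermediate
sets give different monomials. Hence~$c:=\prod_j\det B_j(S_j,S_{j-1})$ is one of its
coefficients. The entropy inequality and Lemma~\ref{lem:moment} give
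\[
 \gamma\int\log\frac{\abs c}{\abs Q}\dd\nu
 \leq H(\nu\,|\,\rho^{\otimes nm})
 +\log\int\frac{\abs c^\gamma}{\abs Q^\gamma}\dd\rho^{\otimes nm}
 \leq H(\nu\,|\,\rho^{\otimes nm})+nm\log K .
\]
Since~$\Psi_k(A[t_0,t_m))\geq\log\abs Q$, taking expectations completes the proof.
\end{proof}

\subsection{Expanding networks}
Theorem~\ref{thm:A} follows from an estimate for a single cocycle.

\begin{proposition}\label{prop:expanding}
Let~$0<\delta\leq\ve<1/10$ and~$n\geq1/\delta$, and set~$q:=\lceil\ve n\rceil$
and~$r:=\lceil\delta n\rceil$. Suppose that a noisy cocycle satisfies, almost surely,
\begin{equation}\label{eq:rank}
 \sigma_r\bigl(M_0(R,S)\bigr)\geq\delta
 \qquad\text{whenever }\abs R,\abs S\geq q\text{ and }\abs R+\abs S\geq n-r .
\end{equation}
Then there is~$t_*$, depending only on~$\ve,\delta,K,\gamma$, such that
\[
 \Lambda_k\geq\Lambda^{(t)}_{k+5q}-\ve n\qquad\text{for all }t\geq t_*\text{ and }k\leq n-5q .
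\]
\end{proposition}

\begin{proof}
For~$\vp\in\R^n$, let~$\vp^{(1)}\leq\cdots\leq\vp^{(n)}$ be its coordinates in increasing
order. The \emph{spread} of~$\vp$ is~$\vp^{(n-q)}-\vp^{(q)}\geq0$. We use
Lemma~\ref{lem:elementary}(b) in two ways. First, delete the~$q$ rows where~$\psi$ is
smallest and the~$q$ columns where~$\vp$ is largest. If~$\norm B\leq1$ and~$j\leq n-2q$,
this gives
\begin{equation}\label{eq:long}
 \Psi_j(e^\psi Be^{-\vp})\geq j\bigl(\psi^{(q)}-\vp^{(n-q)}\bigr)+\Psi_{j+2q}(B).
\end{equation}
Second, keep the~$n-b$ rows where~$\psi$ is largest and the~$a$ columns where~$\vp$ is
smallest. If~$q\leq a,b\leq n-q$ and~$b\leq a+r$, then~\eqref{eq:rank} gives
\begin{equation}\label{eq:short}
 \Psi_r(e^\psi M_\tau e^{-\vp})\geq r\bigl(\psi^{(b)}-\vp^{(a)}\bigr)-n
 \qquad\text{for every }\tau,
\end{equation}
where we used~$r\log(1/\delta)\leq n$.

\emph{The cuts.} Let~$\ell:=\lceil1/\delta\rceil$, $N:=\lceil1/(\ve\delta)\rceil$
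and~$s:=(N+1)\ell$, and let~$t>2s$. We take~$m$ \emph{long blocks} of length~$t-2s$. Between
consecutive long blocks we put a \emph{window} of~$s$ blocks of length one. Each window is
divided into~$N+1$ stretches of length~$\ell$ by~$N$ interior cuts, which we call
\emph{marked}. Let~$J_1,\ldots,J_m$ be the time intervals of length~$t$ obtained by
extending the long blocks by~$s$ on each side.

Let~$r\leq k\leq n-4q$, and put
\[
 Z:=\sum_{i=1}^m\Psi_{k+3q}\bigl(A(J_i)\bigr),
\]
where~$A(J)$ is the product over~$J$. We claim that~$\Gamma_k\geq Z-mns$, and may assume
that~$Z$ is finite. Fix weights~$\vp$ as in~\eqref{eq:Gamma}. In each window choose a marked
cut of least spread, and let~$Y$ be the sum of these least spreads.

\emph{Many particles.} Merge the blocks between the chosen cuts by~\eqref{eq:merge}, and
apply~\eqref{eq:long} with~$j=k+q$ to each of the~$m$ resulting products. The $i$th product
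is a factor of~$A(J_i)$, and the other factors are contractions. Each chosen cut
contributes~$-(k+q)$ times its spread. Hence
\begin{equation}\label{eq:many}
 \Phi_{k+q}(\vp)\geq Z-nY .
\end{equation}

\emph{Few particles.} Along a stretch, apply~\eqref{eq:short} at the $i$th step
with~$(a,b)=(a_{i-1},a_i)$, where~$a_i:=\min\{q+ir,n-q\}$. The sum telescopes,
and~$a_\ell=n-q$. A stretch with initial weight~$\psi$ and final weight~$\tilde\psi$ thus
contributes at least~$r(\tilde\psi^{(n-q)}-\psi^{(q)})-n\ell$ to~$\Phi_r(\vp)$. To the long
blocks we apply~\eqref{eq:long} with~$j=r$, noting that~$r+2q\leq k+3q$. The weights cancel
at both ends of each window, and every marked cut contributes~$r$ times its spread. Hence
\begin{equation}\label{eq:few}
 \Phi_r(\vp)\geq Z+rNY-mns .
\end{equation}

\emph{Interpolation.} We have~$k=(1-\kappa)(k+q)+\kappa r$
with~$\kappa:=q/(k+q-r)\in[\ve,1]$. Since~$j\mapsto\Phi_j(\vp)$ is concave
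and~$\kappa rN\geq n$, the bounds~\eqref{eq:many} and~\eqref{eq:few} give
\[
 \Phi_k(\vp)\geq Z-mns+(\kappa rN-n)Y\geq Z-mns .
\]
This proves the claim.

The whole product has length~$m(t-s)-s$ and consists of at most~$m(s+1)$ blocks. Apply
Lemma~\ref{lem:cut}, divide by~$m$ and let~$m\to\infty$. We get
\[
 (t-s)\Lambda_k\geq t\,\Lambda^{(t)}_{k+3q}-Cns .
\]
Choose~$t_*>2s$ so that~$\max\{1,C\}\,s/(t_*-s)\leq\ve$. For~$t\geq t_*$ we then
have~$t/(t-s)\leq(k+4q)/(k+3q)$. The sequence~$\Lambda_j^{(t)}/j$ is nonpositive and
nonincreasing, so~$\Lambda_k\geq\Lambda^{(t)}_{k+4q}-\ve n$. Finally, for~$k<r$
use~$\Lambda_k\geq\Lambda_r$ and~$r\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In both classes,~$\abs{M_0(i,j)}\geq c\,\abs{W_n(i,j)}$ for a constant~$c>0$.
Fix~$\ve\in(0,1/10)$. By Definition~\ref{def:expanding}, there is~$\delta_0\in(0,1)$ such
that, for large~$n$, we have~$\norm{M_0(R,S)}_{\mathrm{HS}}^2\geq\delta_0n$
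whenever~$\abs R,\abs S\geq\ve n$ and~$\abs R+\abs S\geq n$.
Let~$\delta:=\min\{\ve,\delta_0/8\}$, and let~$R,S$ be as in~\eqref{eq:rank}. After adding
at most~$r$ columns, each of norm at most~$1$, the previous bound applies. Therefore
\[
 \delta_0n-r\leq\norm{M_0(R,S)}^2_{\mathrm{HS}}\leq r+n\,\sigma_r\bigl(M_0(R,S)\bigr)^2 .
\]
This proves~\eqref{eq:rank} for large~$n$.

Now take any sequence~$(n_j,t_j)$ with~$t_j\to\infty$. We must show
that~$d(L_{n_j},L_{n_j,t_j})\to0$. By passing to subsequences, we may assume that~$n_j$ is
constant or tends to infinity. The first case is Kingman's theorem. In the second,
\eqref{eq:kingman} and Proposition~\ref{prop:expanding} give the two inequalities required
in Lemma~\ref{lem:elementary}(c).
\end{proof}

\subsection{Arbitrary networks}
In this subsection the system is weakly coupled. We first record three consequences of this
assumption.

Since~$p(x-a)\geq e^{-\beta\abs a}p(x)$, a shift by~$a$ moves the law of~$\xi$ by at
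most~$1-e^{-\beta\abs a}$ in total variation. Two copies~$w,w'$ of the chain can therefore
be coupled so that
\begin{equation}\label{eq:coupling}
 \mathbb P\bigl(w(i,\tau+1)\neq w'(i,\tau+1)\,\big|\,w(\tau),w'(\tau)\bigr)
 \leq\sum_{j\colon w(j,\tau)\neq w'(j,\tau)}\bigl(1-e^{-2\beta\abs{W_n(i,j)}}\bigr).
\end{equation}
By~\eqref{eq:dobrushin}, the expected number of disagreements contracts by~$\theta$ at each
step.

Let~$z\in[-1,1]^{nt}$ list the entries of~$D_0,\ldots,D_{t-1}$. If~$g$ is $b$-Lipschitz for
the Hamming distance, then
\begin{equation}\label{eq:concentration}
 \E\,e^{s(g(z)-\E g(z))}\leq e^{Cs^2b^2nt}\qquad\text{for all }s\in\R .
\end{equation}
This is the usual concentration for contracting chains (compare~\cite{Marton}). Indeed,
reveal the variables~$w(i,\tau)$ one at a time, in order of~$\tau$ and starting from the
distant past. The coordinates of~$w(\tau)$ are independent given~$w(\tau-1)$. So,
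by~\eqref{eq:coupling}, the martingale increment at~$(i,\tau)$ is at
most~$b\,\theta^{\max\{-\tau,0\}}/(1-\theta)$, and the Azuma--Hoeffding inequality applies.

Finally, \eqref{eq:dobrushin} implies~$2\beta\sum_l\abs{W_n(l,i)}\leq-\log(1-\theta)$. Given
all other variables, the density of~$w(i,\tau)$ at~$x$ is proportional
to~$p(x-a)\prod_lp\bigl(a_l-W_n(l,i)f(x)\bigr)$, where~$\abs a\leq1$ and the numbers~$a_l$
do not depend on~$x$. It is therefore at most~$Cp(x)$. It follows that, for every
set~$U$ of coordinates,
\begin{equation}\label{eq:density}
 \text{the law of~$z_U$ given the other coordinates is at most }
 C^{\abs U}\rho^{\otimes U}.
\end{equation}

The minors of~$A[0,t)$ are multiaffine polynomials in~$z$. Let~$\mathcal S$ be the set of
pairs~$(R,S)$ with~$\abs R=\abs S=k$ for which the polynomial is not zero. For such a pair
put
\[
 g_{R,S}:=\log\abs{\det A[0,t)(R,S)},\qquad\omega(R,S):=\E\,g_{R,S}.
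\]
The expectation is finite by~\eqref{eq:density} and Lemma~\ref{lem:moment}.

\begin{lemma}[Uniform concentration]\label{lem:uniform}
If~$t\geq2$ and~$\mathcal S\neq\emptyset$, then
\[
 \E\max_{(R,S)\in\mathcal S}\bigl(g_{R,S}-\omega(R,S)\bigr)\leq Cn\sqrt t\,\log t .
\]
\end{lemma}

\begin{proof}
Fix a pair and write~$g=g_{R,S}=\log\abs Q$. This function is not Lipschitz, so we compare
it with its Lipschitz envelope. Let~$b:=\gamma^{-1}\log t$ and
\[
 g^*(z):=\sup_{z'\in[-1,1]^{nt}}\bigl(g(z')-b\,d_{\mathrm{Ham}}(z,z')\bigr).
\]
Then~$g^*\geq g$, and~$g^*$ is $b$-Lipschitz. For a set~$U$ of coordinates, regard~$Q$ as a
polynomial in~$z_U$ with the other coordinates fixed, and let~$c_U$ be the largest modulus
of its coefficients. Whatever the values of~$z_U$, we have~$\abs Q\leq2^{\abs U}c_U$.
By~\eqref{eq:density} and Lemma~\ref{lem:moment},
\[
 \E\,e^{\gamma(g^*-g)}
 \leq\sum_Ut^{-\abs U}\,2^{\gamma\abs U}\,\E\bigl(c_U/\abs Q\bigr)^\gamma
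 \leq(1+C/t)^{nt}\leq e^{Cn}.
\]
Jensen's inequality gives~$\E g^*\leq\E g+Cn$, so~$g-\E g\leq g^*-\E g^*+Cn$. There are at
most~$4^n$ pairs. By~\eqref{eq:concentration}, the expected maximum of~$g^*-\E g^*$ over
them is at most~$Cb\sqrt{nt}\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If~$\mu(i)\propto e^{2\vp(i)}$,
then~$t\Lambda_k^{(t)}(\mu)=\E\,\Psi_k(e^\vp A[0,t)e^{-\vp})$. This is subadditive in~$t$,
and its growth rate does not depend on~$\vp$. The first inequality follows.

For the second we may assume that~$\inf_\mu\Lambda_k^{(t)}(\mu)>-\infty$,
so~$\mathcal S\neq\emptyset$. Let
\[
 V(\vp):=\max_{(R,S)\in\mathcal S}\bigl(\omega(R,S)+\langle\vp,\one_R-\one_S\rangle\bigr).
\]
Lemmas~\ref{lem:elementary}(a) and~\ref{lem:uniform} give
\begin{equation}\label{eq:V}
 t\,\Lambda^{(t)}_k(\mu)\leq V(\vp)+Cn\sqrt t\,\log t .
\end{equation}
In particular~$V$ is bounded below. By linear programming duality, there is a probability
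measure~$\pi$ on~$\mathcal S$ with
\[
 \sum\pi(R,S)\,\one_R=\sum\pi(R,S)\,\one_S=:v,\qquad
 \sum\pi(R,S)\,\omega(R,S)=\inf V .
\]
Cut at the times~$0,t,\ldots,mt$. A maximum is at least an average, so for any weights
\[
 \Psi_k\bigl(e^{\vp_j}B_je^{-\vp_{j-1}}\bigr)\geq
 \sum\pi(R,S)\log\bigl|\det A[(j-1)t,jt)(R,S)\bigr|+\langle\vp_j-\vp_{j-1},v\rangle .
\]
The last terms sum to zero over~$j$. Hence~$\E\,\Gamma_k\geq m\inf V$. Lemma~\ref{lem:cut},
with~$m\to\infty$, gives~$t\Lambda_k\geq\inf V-Cn$. Together with~\eqref{eq:V}, this proves
the theorem.
\end{proof}


\section{Proof of Theorem C}\label{sec:limits}

The assumptions on~$h$ imply~\eqref{eq:dobrushin}
with~$\theta=1-e^{-2\beta}+2\beta h$, so the system is weakly coupled. We show that the
finite-time spectra converge, and then treat the three cases.

\emph{What the action limit determines.} The operators~$P_n$ are $L^1$-contractions, and so
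is~$P$~\cite[Theorem~A]{ST}. By rounding inputs to~$\{0,1\}$, the sets of laws
of~$(\one_S,P_n\one_S)$ therefore converge to the set of laws of~$(\one_E,P\one_E)$. In
particular, for each~$d$ the quantity
$\max_S\frac1n\sum_i\dist\bigl(P_n\one_S(i),\frac1d\Z\bigr)$ converges. It vanishes
when~$d_n=d$. A random set of density~$1/(2d)$ shows that it is bounded away from zero
when~$d_n>d$. Hence~$d_n$ is eventually constant or tends to infinity, and~$P$ determines
its limit. For constant degree, action convergence is local--global
convergence~\cite[Theorem~9.2]{BS}, which implies local weak convergence~\cite{HLS}.

\begin{lemma}[Finite time]\label{lem:finite}
Fix~$t$ and let~$B:=A[0,t)$. As~$n\to\infty$, the empirical measure of the
numbers~$\frac1t\log\sigma_k(B)$ converges in probability to a deterministic
measure~$\zeta_t$, and
\begin{equation}\label{eq:finite}
 \tfrac1n\Lambda^{(t)}_{\lfloor xn\rfloor}\to I_{\zeta_t}(x)\qquad\text{for }0<x<1 .
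\end{equation}
For constant degree, $\zeta_t$ depends only on the local weak limit of~$(G_n)$.
If~$d_n\to\infty$, it does not depend on the graphs, and it tends to a Dirac mass
as~$t\to\infty$.
\end{lemma}

\begin{proof}
Since~$W_n$ is symmetric, \eqref{eq:dobrushin} also holds for rows. Thus,
in~\eqref{eq:coupling}, the largest probability of disagreement at a vertex contracts
by~$\theta$.

Suppose that the degree is constant, and fix an integer~$j\geq1$. Changing one multiplier
changes~$B$ by a matrix of rank at most one. By interlacing, it changes~$\tr(B^*B)^j$ by at
most~$2$. So~$\frac1n\tr(B^*B)^j$ concentrates, by~\eqref{eq:concentration}. The
entry~$(B^*B)^j(i,i)$ is a bounded function of the multipliers within distance~$2jt$ of~$i$.
Starting the chain from~$0$ at time~$-\tau$ changes its expectation by~$O(\theta^\tau)$,
uniformly in~$n$. After this change, the expectation depends only on the ball of
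radius~$2jt+t+\tau$ around~$i$. Local weak convergence now gives convergence of all moments.

Suppose that~$d_n\to\infty$. For~$c\in[-1,1]$, the one-dimensional
chain~$x\mapsto(1-h)f(x)+hc+\xi$ satisfies Doeblin's condition, and its stationary
law~$\nu_c$ depends continuously on~$c$. Choose~$c$ with~$\int f\dd\nu_c=c$. Let~$\bar w$
consist of~$n$ independent stationary copies of this chain.
Then~$\E\abs{P_nf(\bar w(\tau))(i)-c}\leq d_n^{-1/2}$. Coupling as
in~\eqref{eq:coupling} from the distant past, we can make~$w(i,\tau)\neq\bar w(i,\tau)$ with
probability~$O(d_n^{-1/2})$. Moreover~$\norm{P_n}^2_{\mathrm{HS}}=n/d_n$. In the original
normalization, this gives
\begin{equation}\label{eq:diagonal}
 B=(1-h)^tD_{t-1}\cdots D_0+X,\qquad\norm X_{\mathrm{HS}}^2=o(n).
\end{equation}
By Mirsky's inequality, the singular values of two matrices differ in~$\ell^2$ by at most
their Hilbert--Schmidt distance. So the limit~$\zeta_t$ exists and is the law
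of~$\log(1-h)+\frac1t\sum_{\tau=0}^{t-1}\log\abs{f'(\bar w(1,\tau))}$. By the ergodic
theorem, $\zeta_t$ tends to the Dirac mass at
\begin{equation}\label{eq:flat}
 \log(1-h)+\int\log\abs{f'}\dd\nu_c .
\end{equation}

It remains to prove~\eqref{eq:finite}. For the normalized cocycle,
\[
 0\geq\tfrac1n\Psi_k(B)\geq\tfrac1n\log\abs{\det B}.
\]
The right side is bounded in~$L^2$ uniformly in~$n$, because~$\sigma_n(W_n)\geq1-2h$ and
because of~\eqref{eq:N1} and~\eqref{eq:density}. Hence~$\zeta_t$ has no mass at~$-\infty$,
and~$\frac1{nt}\Psi_{\lfloor xn\rfloor}(B)\to I_{\zeta_t}(x)$ in probability and in mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By~\eqref{eq:finite} and Lemma~\ref{lem:elementary}(c), we have~$L_{n,t}\to\zeta_t$. In view
of Lemma~\ref{lem:finite}, it suffices to prove~\eqref{eq:commute}.

(a) We may assume that the degree is constant, since otherwise~(c) applies. Strong
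ergodicity and the convergence of the laws of~$(\one_S,P_n\one_S)$ give the edge expansion
assumed in Section~\ref{subsec:expanders}. Hence~$(W_n)$ is expanding, and
Theorem~\ref{thm:A} applies.

In cases (b) and (c) we show that, for fixed~$t$ and~$0<x<1$,
\begin{equation}\label{eq:noweights}
 \tfrac1n\inf_\mu\Lambda^{(t)}_{\lfloor xn\rfloor}(\mu)\to I_{\zeta_t}(x).
\end{equation}

(b) The function~$\vp\mapsto\Psi_k(e^\vp Be^{-\vp})$ is convex. This follows from the three
lines theorem, since~$e^\vp$ is unitary for imaginary~$\vp$. Its expectation is invariant
under the automorphisms of~$G_n$, because the stationary law is unique. Averaging~$\vp$ over
the automorphism group gives a constant vector. So the uniform measure is optimal,
and~\eqref{eq:noweights} is~\eqref{eq:finite}.

(c) Let~$z_1,\ldots,z_n$ be the eigenvalues of~$B$, in order of decreasing modulus. They are
unchanged by conjugation, so Weyl's inequality gives
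\[
 \Psi_k(e^\vp Be^{-\vp})\geq\sum_{i\leq k}\log\abs{z_i}\geq\log\abs{\det B}
 \qquad\text{for all }\vp .
\]
Let~$N$ be the strictly upper triangular part of a Schur form of~$B$. The diagonal matrix
in~\eqref{eq:diagonal} is real,
so~$2\norm N^2_{\mathrm{HS}}\leq\norm{B-B^*}^2_{\mathrm{HS}}=o(n)$. By Mirsky's inequality,
the numbers~$\abs{z_i}$ have the same limiting distribution as the singular values of~$B$.
As in the proof of~\eqref{eq:finite}, we
get~$\frac1{nt}\E\sum_{i\leq xn}\log\abs{z_i}\to I_{\zeta_t}(x)$. This is the lower bound
in~\eqref{eq:noweights}, and the uniform measure gives the upper bound.

By~\eqref{eq:noweights} and Theorem~\ref{thm:B},
\[
 \limsup_{n\to\infty}\bigl|\tfrac1n\Lambda_{\lfloor xn\rfloor}-I_{\zeta_t}(x)\bigr|
 \leq C\,\frac{\log t}{\sqrt t}.
\]
Hence~$\frac1n\Lambda_{\lfloor xn\rfloor}$ as~$n\to\infty$, and~$I_{\zeta_t}(x)$
as~$t\to\infty$, converge to the same limit for every~$x\in(0,1)$. By
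Lemma~\ref{lem:elementary}(c) and compactness, $L_n$ and~$\zeta_t$ converge to the same
measure.
\end{proof}


\section{Remarks, generalizations, and open problems}

\subsection{Deterministic systems}\label{subsec:deterministic}
Without noise we cannot exclude cancellations in the Cauchy--Binet expansion. We can show
that, on expanding networks, Sinai's limit is the value that survives a small random
perturbation of the tangent dynamics. This is analogous to \'Sniady's regularization of the
Brown measure~\cite{Sniady}.

\begin{proposition}
For each~$n$, let~$(M_t)$ be a stationary sequence of $n\times n$ matrices
with~$\norm{M_t^{\pm1}}\leq C$. Suppose that~$\abs{M_0(i,j)}\geq\abs{W_n(i,j)}$ almost surely
for an expanding sequence~$(W_n)$, and that the finite-time spectra~$L_{n,t}$ of~$(M_t)$
converge to~$\zeta_t$ for every~$t$. Let~$L_n^\kappa$ be the Lyapunov spectrum
of~$M_t(I+\kappa Z_t)$, where the~$Z_t$ are diagonal, independent of~$(M_t)$, and have
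independent entries uniform on the unit circle. Then~$L:=\lim_t\zeta_t$ exists, and
\[
 \lim_{\kappa\downarrow0}\ \limsup_{n\to\infty}\ d(L_n^\kappa,L)=0 .
\]
\end{proposition}

\begin{proof}
By subadditivity, $L$ exists and~$I_L=\inf_tI_{\zeta_t}$. For~$0<\kappa\leq1/2$ the
perturbed sequence is a noisy cocycle after rescaling, and all its exponents are bounded.
The function~$\Psi_k$ of a product is subharmonic in each entry of each~$\kappa Z_t$, so the
perturbation does not decrease~$\Lambda_k^{(t)}$. It increases~$\Lambda_k^{(t)}$ by at
most~$C_t\kappa n$, where~$C_t$ does not depend on~$n$. As in the proof of
Theorem~\ref{thm:A}, Proposition~\ref{prop:expanding} applies. Together
with~\eqref{eq:kingman}, it gives
\[
 I_L(x)\leq\liminf_nI_{L_n^\kappa}(x)\leq\limsup_nI_{L_n^\kappa}(x)
 \leq I_{\zeta_t}(x)+C_t\kappa .
\]
Let~$\kappa\to0$, then~$t\to\infty$, and use Lemma~\ref{lem:elementary}(c).
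\end{proof}

The proposition applies to the Jacobians of~\eqref{eq:network} along arbitrary invariant
measures, as long as they satisfy its hypotheses. We do not know whether one can
take~$\kappa=0$ for physical measures.

\subsection{Undirected graphs}
Suppose that~$W_n$ is symmetric and that the law of the multipliers is invariant under time
reversal. This holds for the choice of~$f$ and~$\xi$ in Section~\ref{subsec:path}. Then the
block~$W_nD_{t-1}\cdots D_1W_n$ has the same law as its transpose. It follows that the
function~$V$ in the proof of Theorem~\ref{thm:B} is within~$Cn$ of an even convex function,
so~$V(0)\leq\inf V+Cn$. Hence Theorem~\ref{thm:B} holds with the uniform measure in place of
the infimum, and Theorem~\ref{thm:C} holds without any of the conditions (a)--(c). In
general the multipliers need not be reversible. It is open whether an undirected graph can
then behave like the directed path.

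\subsection{The edges of the spectrum}
Our results concern the empirical measure and do not see~$o(n)$ exponents. For globally
coupled maps, Takeuchi, Chat\'e, Ginelli, Politi and Torcini~\cite{TCGPT} found a flat bulk,
as in~\eqref{eq:flat}, bordered by about~$\log n$ exponents with other values. So the
largest exponent cannot be expected to converge to the edge of the limiting spectrum in
case~(c). Whether it does so on random regular graphs of fixed degree is an open problem.


\end{document}
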